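# Intervals in the spectrum of palindromic prefixes: the threshold is $\sqrt3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal D$ be the set of values of $\limsup n_{i+1}/n_i$, where the $n_i$ are the lengths of the palindromic prefixes of an infinite word. Fischler proved that up to $\sqrt3$ this set coincides with the nowhere dense Sturmian spectrum, and asked what happens beyond. We prove that every right neighbourhood of $\sqrt3$ contains infinitely many intervals of $\mathcal D$ and infinitely many gaps. We also prove that $[19/10,\infty]\subset\mathcal D$.

## 1. Introduction

For an infinite word $\omega$, let $0=n_1<n_2<\cdots$ be the lengths of its palindromic prefixes. Put $\delta(\omega)=\limsup n_{i+1}/n_i$, with $\delta(\omega)=\infty$ if there are finitely many. The word has *abundant palindromic prefixes* if the sequence is infinite and $n_{i+1}\le 2n_i+1$ for all $i$.

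Let $\mathcal D$ be the set of all values of $\delta$. Let $\mathcal D_0$ be the set of its values on words with abundant palindromic prefixes, and $\mathcal D_2\subset\mathcal D_0$ the set of its values on binary such words. Let $\mathcal D'$ consist of $1$ and the values on characteristic Sturmian words.

**Previous results.** The main theorems of Fischler [F1, Theorems 1.2 and 1.3] are
$$\mathcal D=\mathcal D_0\sqcup(2,\infty],\qquad \mathcal D\cap[1,\sqrt3]=\mathcal D'\cap[1,\sqrt3].$$
Up to a homography, $\mathcal D'\setminus\{1\}$ is Cassaigne's spectrum, which is closed and nowhere dense [C]. Its Hausdorff dimension is studied in [CT].

Above $\sqrt3$, Fischler gave a sequence in $\mathcal D_0\setminus\mathcal D'$ decreasing to $\sqrt3$. He asked what $\mathcal D_0$ looks like there, and in which intervals it is dense [F1, §§7–8]. Later work such as [P] uses his description below $\sqrt3$. To my knowledge, it was not known whether $\mathcal D_0$ has positive measure or is dense in any interval.

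**New results.**

**Theorem 1.** *For every $\varepsilon>0$, the set $\mathcal D_2\cap(\sqrt3,\sqrt3+\varepsilon)$ contains a nondegenerate interval. Hence $\sqrt3$ is the infimum of the interior of $\mathcal D$, and of the interior of its closure.*

**Theorem 2.** *We have $[19/10,2]\subset\mathcal D_2$. Hence $[19/10,\infty]\subset\mathcal D$.*

**Theorem 3.** *The closure of $\mathcal D$ meets $[\sqrt3,\sqrt3+\varepsilon]$ in a set of measure $O(\varepsilon^{1.02})$. In particular, gaps of $\mathcal D$ also accumulate at $\sqrt3$ from the right.*

Theorem 2 is an analogue of Hall's ray, and the constant $19/10$ is not claimed to be optimal. By [F2, Theorem 1.1], $\mathcal D\cap(1,2)$ is also the set of values in $(1,2)$ of Fischler's exponent $\beta_0(\xi)$ of simultaneous approximation to $\xi$ and $\xi^2$. The three theorems therefore apply to that spectrum within $(1,2)$.

**Method.** Section 2 reduces membership in $\mathcal D_2$ to finding bounded orbits of affine maps of the plane. For Theorem 2, an explicit invariant polygon suffices. Near $\sqrt3$, non-Sturmian steps must be very rare. We construct a box in which an orbit can be continued from every point outside a small set, and then show that a suitable random walk can avoid this set forever.

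The analysis of the walk adapts the dimension-increment strategy of Bourgain–Furman–Lindenstrauss–Mozes [BFLM] and Bénard–He [BH]. The use of a recurrent region is inspired by Moreira–Yoccoz [MY].

Throughout,
$$\gamma=\frac{1+\sqrt5}2,\qquad y_*=\frac{\sqrt3-1}2,\qquad \Delta(y)=1+\frac1{1+y}.$$
Thus $2y_*+2y_*^2=1$, $\Delta(y_*)=\sqrt3$ and $\Delta(1/9)=19/10$.

## 2. Moves and their duals

We recall Fischler's coding. Let $\psi$ assign to each $i\ge1$ either a letter or an integer in $[1,i-1]$. Let $1=t_0<t_1<\cdots$ be the indices with $\psi(i)\ne i-1$. The function $\psi$ is *reduced* if, for $k\ge1$, the value $\psi(t_k)$ differs from $\psi(t_{k-1})$ and is either a letter or less than $t_{k-1}$.

Put $n_1=0$. Put $n_{i+1}=2n_i-n_{\psi(i)}$ if $\psi(i)$ is an integer, and $n_{i+1}=2n_i+1$ otherwise. For reduced $\psi$, these are exactly the lengths of the palindromic prefixes of a word written with the letters taken by $\psi$ [F1, Theorem 4.12]. Every element of $\mathcal D\cap[1,2]$ comes from such a word [F1, Theorem 6.3].

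Suppose $(t_k)$ is infinite. In the $k$-th *block* $t_k\le i<t_{k+1}$, the difference $n_{i+1}-n_i$ has a constant value $a_k$. Put
$$s_k=t_{k+1}-t_k,\qquad m_k=n_{t_k}-a_k,\qquad y_k=m_k/a_k.$$
Thus $m_k=n_{\psi(t_k)}$ when $\psi(t_k)$ is an integer. The largest ratio $n_{i+1}/n_i$ in a block is the first one, so
$$\delta=\Delta(\liminf y_k).\tag{1}$$

A *move* is a pair of integers $(s,j)$ with $1\le j\le s$. We abbreviate $\mathbf1=(1,1)$, $\mathbf2=(2,1)$ and $D=(2,2)$. Block $k$ *carries the move* $(s_k,j_k)$ if $\psi(t_{k+2})=t_{k+1}-j_k$. Every sequence of moves is carried by a reduced function on two letters: use this formula, and take distinct letters for $\psi(t_0)$ and $\psi(t_1)$.

If blocks $k-1$ and $k$ carry moves, put $r_k=j_{k-1}a_{k-1}/a_k$ and $c_k=r_k-y_k$. Then $m_{k+1}=(1-c_k)a_k$ and $a_{k+1}=(s_k+r_k)a_k$. So the *state* $(r_k,c_k)$ evolves by
$$\varphi_{(s,j)}(r,c)=\left(\frac j{s+r},\frac{j-1+c}{s+r}\right).$$
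We call $r-c$ the *level* of a state. The level after a move is $(1-c)/(s+r)$.

These maps preserve $[0,1]^2$, which contains $(r_1,c_1)$ for the binary words just constructed. The iterates of $\varphi_{\mathbf1}$ converge uniformly on $[0,1]^2$ to $\mathbf o=(1/\gamma,0)$.

Define the dual maps and a pairing by
$$T_{(s,j)}(x,u)=(u,\ jx+su-j+1),\qquad L\big((x,u),(r,c)\big)=u+xr-c.$$
For $\mu=(s,j)$, direct substitution gives
$$L\big(z,\varphi_\mu(r,c)\big)=\frac{L\big(T_\mu z,(r,c)\big)}{s+r}.\tag{2}$$

**Lemma 4.** *Let $\mu_1,\mu_2,\dots$ be moves and let $y\in\mathbb R$. Suppose $T_{\mu_n}\cdots T_{\mu_1}(1,-y)$ is bounded for $n$ in an infinite set $\mathcal N$.*

*(a) The level of $\varphi_{\mu_1}\cdots\varphi_{\mu_n}(\mathbf o)$ tends to $y$ along $\mathcal N$.*

*(b) Suppose also that, for each $n\in\mathcal N$, all the other states in the trajectory of $\mathbf o$ under $\mu_n,\dots,\mu_1,\mathbf1,\mathbf1,\dots$ have level at least $y$. Then $\Delta(y)\in\mathcal D_2$.*

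*Proof.* We have $L((1,-y),(r,c))=r-c-y$. Iterate (2). The product of two consecutive denominators is at least $2$, which proves (a).

For (b), concatenate the strings $\mu_n,\dots,\mu_1$ for $n\in\mathcal N$, with a long run of $\mathbf1$'s before each. By uniform convergence to $\mathbf o$, we can choose the runs so that, during the $n$-th string and the run after it, the trajectory stays within $1/n$ of the one in (b). Then $\liminf y_k=y$, and (1) applies. ∎

## 3. Proof of Theorem 2

Consider the bounded polygon $\mathcal T$ defined by
$$x,\ u,\ u-x\le\tfrac12,\qquad 0\le x+u\le\tfrac23,\qquad x+2u\ge0,\qquad 2x+3u\le\tfrac53.$$
We claim that each $(x,u)\in\mathcal T$ has an image $(u,u')\in\mathcal T$ under one of the moves $D$, $(3,2)$, $\mathbf1$.

- If $4x+5u\ge2$, use $D$, so that $u'=2x+2u-1$. Then $u\ge0$, $-u/2\le u'\le1/3$ and $u+u'\le2/3$. These inequalities imply $(u,u')\in\mathcal T$.
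- If $4x+5u<2\le4x+7u$, use $(3,2)$. Then $u>0$, $|u'|\le u/2$ and $9u=(4x+5u)+4(u-x)<4$. So the same inequalities hold.
- Otherwise use $\mathbf1$, so that $u'=x+u$. We have $u'\le x\le1/2$ if $u\le0$, and $4u'<4x+7u<2$ if $u>0$. Moreover,
$$11(u+u')=3(4x+7u)+(u-x)<\tfrac{13}2,$$
$$3(2u+3u')=2(4x+7u)+(x+u)<\tfrac{14}3.$$
The remaining conditions are immediate.

Let $0<y\le1/9$. Take $\mu_1=(s,1)$ with $s=\lfloor1/y\rfloor-1\ge8$. Since $y\le1-sy<2y$, the point $T_{\mu_1}(1,-y)=(-y,1-sy)$ lies in $\mathcal T$. Choose $\mu_2,\mu_3,\dots$ by the claim. The resulting orbit is bounded.

It remains to check the levels. The region
$$\tfrac12\le r\le1,\qquad 0\le9c\le\min(6-r,\ 1+6r)$$
contains $\mathbf o$ and is invariant under the three moves. Indeed, the two upper bounds for the image amount to
$$9c\le6s+6r+9-10j,\qquad 9c\le s+r+9-3j.$$
They follow from $9c\le1+6r$ and $9c\le6-r\le5+r$, respectively.

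Each of the three moves, applied in this region, gives a level at least $(1-c)/(3+r)\ge1/9$. After $\mu_1$ we have $c\le1/8$, so the subsequent $\mathbf1$'s give levels at least $7/16$. Lemma 4 yields $[19/10,2)\subset\mathcal D_2$. The value $2$ is attained by a characteristic Sturmian word with unbounded partial quotients. ∎

## 4. Tools

Identify a word $p=s_1\cdots s_n$ on $\{1,2\}$ with the matrix $A_{s_1}\cdots A_{s_n}$, where
$$A_s=\begin{pmatrix}0&1\\1&s\end{pmatrix}=T_{(s,1)}.$$
Transposition reverses the word. Let $q(p)$ be the lower right entry. For $\xi\in[0,1]$, the ratio of the coordinates of $p(\xi,1)^{\mathsf T}$ is
$$p\cdot\xi=[0;s_1,\dots,s_{n-1},s_n+\xi].$$
The *cylinder* of $p$ is $I(p)=p\cdot[0,1]$. We use the following standard facts.

- We have $q(pp')\asymp q(p)q(p')$.
- The map $\xi\mapsto p\cdot\xi$ has derivative of size $\asymp q(p)^{-2}$.
- An interval of length $O(X^{-2})$ meets $O(1)$ cylinders with $q(p)\asymp X$.

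Let $E_2\subset[y_*,2y_*]$ be the set of infinite continued fractions with digits $1,2$. Its dimension $d$ satisfies $0.53<d<0.54$ [G], and Hensley [H] proved that
$$\#\{p:q(p)\le X\}\asymp X^{2d}.$$
Consequently, for an interval $I$ with $X^{-2}\ll|I|\ll1$,
$$\#\{p:q(p)\asymp X,\ I(p)\cap I\ne\emptyset\}\ll(X^2|I|)^d.\tag{3}$$

Call a word *even* if its matrix has determinant $1$ and is the identity modulo $2$. Every word can be made even by appending a word of bounded length.

**Lemma 5.** *There is $c_0\in(0,1)$ with the following property. For large $X$ and nonzero vectors $v,v'$ with nonnegative entries, some even word $k$ satisfies $q(k)\asymp X$ and*
$$\langle v',kv\rangle=X\|v\|\|v'\|\big(1+O(X^{-c_0})\big).$$

*Proof.* We use Li's renewal theorem [L, Theorem 1.1]. Let $\mu$ be a finitely supported probability measure generating a Zariski dense subgroup of $\mathrm{SL}_2(\mathbb R)$, and let $e$ be a unit vector. There are $C,\epsilon>0$ such that, for smooth $\chi$ supported in $[-1,1]$ and $t\ge1$,
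$$\sum_n\int\chi(\log\|ge\|-t)\,d\mu^{*n}(g)=C\int\chi+O\big(\exp(-\epsilon t)\|\chi\|\big),$$
where $\|\chi\|$ is a fixed Sobolev norm.

Take $\mu$ uniform on $\{A_1^6,A_2^2\}$. These matrices are even and hyperbolic, and have no common eigenvector. Let $e$ be the positive unit eigenvector of $A_1$. Using a bump of width $\exp(-\epsilon't)$ with $\epsilon'>0$ small, we obtain for every large $t$ an even word $p$ with $\log\|pe\|=t+O(\exp(-\epsilon't))$.

Put $k=A_1^Jp^{\mathsf T}pA_1^J$, where $6\mid J$ and $\gamma^{2J}\asymp X^{1/2}$. Since $\|p\|\asymp\|pe\|$,
$$\langle v',kv\rangle=\gamma^{2J}\langle v,e\rangle\langle v',e\rangle\|pe\|^2\big(1+O(X^{-1/2})\big).$$
A suitable $t=\frac14\log X+O(1)$ gives the result. ∎

We also use Bourgain's projection theorem [B], in the form given in [He, Theorem 1]. Write $|A|_\zeta$ for the covering number of $A$ at scale $\zeta$.

**Projection theorem.** *Given $0<\alpha<2$ and $\kappa>0$, there is $\epsilon_0>0$ such that the following holds for small $\zeta$. Let $A$ be a subset of the unit square and let $\nu$ be a probability measure on directions. Suppose $|A|_\zeta\ge\zeta^{-\alpha+\epsilon_0}$. Suppose also that, for all balls $U$ and arcs $I$ of radius $r\ge\zeta$,*
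$$|A\cap U|_\zeta\le\zeta^{-\epsilon_0}r^\kappa|A|_\zeta,\qquad \nu(I)\le\zeta^{-\epsilon_0}r^\kappa.$$
*Then, outside a set of directions of measure at most $\zeta^{\epsilon_0}$, the orthogonal projection $\pi$ satisfies $|\pi A'|_\zeta\ge\zeta^{-\alpha/2-\epsilon_0}$ for every $A'\subset A$ with $|A'|_\zeta\ge\zeta^{\epsilon_0}|A|_\zeta$.*

## 5. A family of affine maps

In §§5–7, a parameter $Y$ tends to infinity. Implied constants are independent of $Y$, but may depend on fixed quantities such as a number of steps. Distances are measured in the supremum norm.

### Construction

Let $\mathcal U$ be the set of even words with $Y\le q(p)\le C_1Y$. We fix $C_1$ large enough that $\#\mathcal U\asymp Y^{2d}$. Put
$$\rho=Y^{-c_0/100},\qquad Q=\lfloor Y^{2.01}\rho^{-1/2}\rfloor,\qquad R=Q^2\le Y^{4.03},\qquad\tau=\tfrac1{100}.$$
Choose even words $g_0=A_1^J$ and $h_0=(A_2A_1)^{J'}$ with $q(g_0)\asymp q(h_0)\asymp\rho^{-1/2}$.

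Let $W$ be the set of *labels* $w=(p_1,p_2,p_3,p_4,i,\theta,\theta^*)$, where
$$p_1,\dots,p_4\in\mathcal U,\quad i\in\{0,1\},\quad\theta\in\rho\mathbb Z\cap[\tfrac12,13],\quad\theta^*\in\rho\mathbb Z\cap[8,9].$$
Since $\#W\asymp Y^{8d}\rho^{-2}$, we have $N:=\#W/R\ge R^{1/20}$.

To each label attach the words
$$g=g_0A_1^{2i}p_2kp_1,\qquad h=p_4k^*p_3h_0.$$
The even words $k=k(p_1,p_2,i,\theta)$ and $k^*=k^*(p_3,p_4,\theta^*)$ are chosen by Lemma 5. They satisfy $q(k)\asymp q(k^*)\asymp Y^{0.01}$ and
$$q(g)=\frac Q{\lambda_0\theta}(1+O(\rho)),\qquad q(h)=\frac Q{\lambda_0\theta^*}(1+O(\rho)),$$
where $\lambda_0=2+2/\gamma+2y_*$.

Let $M=\begin{pmatrix}0&1\\2&2\end{pmatrix}$ be the linear part of $T_D$. Define
$$T_w(v)=Q\,(h\circ T_D\circ g)(v/Q)=A_wv-Qhe_2,\qquad A_w=hMg.$$
This map has integer coefficients. The matrix $A_w$ has determinant $-2$ and positive entries of size $\asymp R$.

Put $\xi=h^{\mathsf T}\cdot0$, $\xi'=g\cdot0$ and $\lambda=2+2\xi'+\xi$. The choice of $g_0$ and $h_0$ gives $\lambda=\lambda_0+O(\rho)$. The second row of $A_w$ is $q(h)(2,2+\xi)g$, and its second column is $q(g)h(1,2+2\xi')^{\mathsf T}$. Write them as $\Lambda_w(\sigma_w,1)$ and $\Lambda_w(\sigma_w^*,1)^{\mathsf T}$. Then $(x',u')=T_w(x,u)$ is given by
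$$u'=\Lambda_w(u+\sigma_wx-\beta_w),\qquad x'=\sigma_w^*u'+\beta_w^*-2x/\Lambda_w,\tag{4}$$
where
$$\Lambda_w=\lambda q(g)q(h)\asymp R,$$
$$\beta_w=\frac Q{\lambda q(g)}=\theta+O(\rho),\qquad\beta_w^*=\frac Q{\lambda q(h)}=\theta^*+O(\rho).$$
Also $\sigma_w\in I(g^{\mathsf T})$ and $\sigma_w^*\in I(h)$, so both lie in $[1/3,1]$.

**Lemma 6.** *Let $w$ be uniform among the labels with a given $i$.*

*(a) The point $(\sigma_w,\beta_w)$ lies in a given square of side $r\ge1/R$ with probability $\ll r^{1+4\tau}$.*

*(b) We have $(\sigma_w,\beta_w)=(\tilde\sigma,\theta)+O(\rho)$, where $\tilde\sigma\in[1/3,1]$ is independent of $\theta$ and $\mathbb P(\tilde\sigma\in I)\ll|I|^{1/2}$ for $|I|\ge\rho$.*

*The same holds for $(\sigma_w^*,\beta_w^*)$ and $\theta^*$.*

*Proof.* For (b), take $\tilde\sigma=p_1^{\mathsf T}\cdot0$ and use (3).

For (a), first let $p,p'$ be independent and uniform in $\mathcal U$. Let $k$ depend on them arbitrarily, with $q(k)\asymp Y^{0.01}$. We claim that
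$$\mathbb P\big(I(pkp')\cap I\ne\emptyset\big)\ll|I|^{0.52}\qquad(1/R\le|I|\le1).\tag{5}$$
Write $|I|=X^{-2}$, so that $X\le Y^{2.015}$. Considering $p$ alone gives the bound $\min(X,Y)^{-2d}$. If $X\ge Y^{1.01}$, there are $O(1)$ possibilities for $(p,k)$. Applying (3) to $p'$ then gives the bound $Y^{-2d}\min(X/Y^{1.01},Y)^{-2d}$. In all cases the probability is $\ll X^{-1.98d}$, which proves (5).

The event in (a) imposes three successive conditions.

1. It confines $\theta$ to an interval of length $O(r+\rho)$.
2. Given $\theta$, the condition on $\sigma_w$ forces $I((p_2kp_1)^{\mathsf T})$ to meet a given interval of length $r$. By (5), this has probability $\ll r^{0.52}$.
3. Given $\theta,p_1,p_2$, the condition on $\beta_w$ confines $\xi$ to an interval of length $O(r)$. The prefix $h_0^{\mathsf T}$ contracts by $\asymp\rho$. By (5), the probability is $\ll\min(1,r/\rho)^{0.52}$.

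The product of these bounds is $\ll r^{1.04}$. For the starred quantities, exchange $g^{\mathsf T}$ with $h$ and $\xi$ with $\xi'$. ∎

### A nearly recurrent box

Let $B=[6,11]\times[-1,1]$, and let $B^+$ be its $1$-neighbourhood. By (4), for $(x,u)\in B$,
$$T_w(x,u)\in B\iff|u+\sigma_wx-\beta_w|\le1/\Lambda_w.\tag{6}$$
Let $W(v)$ be the set of labels $w$ such that $T_w$ sends some point within $3/R$ of $v$ into $B^+$. Define $W^*(v)$ in the same way with $T_w^{-1}$.

**Proposition 7.** *There are a set $G\subset B$ and a constant $\kappa>0$ with the following properties.*

*(G1) For $v\in G$ and nonzero $e\in(\mathbb Z/2)^2$, there are $\gg N$ labels with $T_wv\in B$ and $A_we\not\equiv0\pmod2$.*

*(G2) For $v\in G$ and $|I|\ge1/R$, we have $\#\{w\in W(v):\sigma_w\in I\}\ll N|I|^\tau$.*

*(G3) For $v\in G$, we have $\#W^*(v)\ll N$.*

*(G4) The set $B\setminus G$ is covered by grid squares $C$ of side $1/R$, with centres $v_C$, such that $\sum_C(N+\#W^*(v_C))\ll NR^{2-\kappa}$.*

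*(G5) Each vector belongs to $A_w\{(x,u):xu>0\}$ for only $O(1)$ labels.*

*Proof.* We use the classical $L^2$ method for projections, due to Kaufman and Falconer. Let $\nu$ be the law of $(\sigma_w,\beta_w)$ in Lemma 6, and let $\nu_I$ be its restriction to $\sigma\in I$. For a constant $C_0>0$, put
$$F_I(x,u)=R\,\nu_I\{|u+\sigma x-\beta|\le C_0/R\}.$$
Write $F$ when there is no restriction on $\sigma$.

Fix a smooth probability density $\chi$, supported in $[-2,2]$ and positive on $[-1,1]$. Set
$$H_r\nu_I(x,u)=\frac1r\int\chi\Big(\frac{u+\sigma x-\beta}r\Big)\,d\nu_I.$$
Then $H_{C_0/(2R)}\nu_I\ll F_I\ll H_{C_0/R}\nu_I$. The Fourier transform of $H_r\nu_I$ in $u$ is $\hat\chi(rt)\hat\nu_I(-tx,t)$.

For $T\ge1$, a change of variables, Plancherel's theorem and Lemma 6(a) give
$$\int_{|x|\le20}\int_{T\le|t|\le2T}|\hat\nu_I(-tx,t)|^2\,dt\,dx\ll\frac1T\int_{|\xi|\ll T}|\hat\nu_I(\xi)|^2\,d\xi\ll\frac{T\|\nu_I\|}{\min(T,R)^{1+4\tau}},$$
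where $\|\nu_I\|$ is the total mass. For $r_0\asymp1/R$ and $1/R\le r\le1$, we have
$$|\hat\chi(r_0t)-\hat\chi(rt)|\ll\min(r|t|,1,R/|t|).$$
Summing over dyadic $T$, and estimating the range $|t|\le1$ trivially, we obtain
$$\|H_{r_0}\nu_I-H_r\nu_I\|_{L^2([-20,20]^2)}^2\ll r^{4\tau}\|\nu_I\|.\tag{7}$$

Let $I$ be a dyadic interval of length $\ell\in[1/R,1]$, and take $r=\min(\ell,\rho^{1/2})$. Then $H_r\nu_I\ll\ell^{4\tau}$ pointwise. This follows from Lemma 6(a) if $r=\ell$, and from Lemma 6(b) otherwise.

By (7) and Chebyshev's inequality, $F_I\ll\ell^\tau$ for all dyadic $I$ of length $\ell$, outside a set of area $O(r^{4\tau}\ell^{-2\tau})$. The sum of these areas over $\ell$ is $O(\rho^\tau)$. The same argument gives $\|F\|_{L^2(B^+)}\ll1$. It also applies to the function $F^*$ defined using $|x-\sigma^*u-\beta^*|$.

On $B$ we have $u+\tilde\sigma x\in[1,12]$. Lemma 6(b) therefore gives $H_{\sqrt\rho}\,\nu\gg1$ on $B$. By (7), $F\gg1$ on $B$ outside a set of area $O(\rho^\tau)$.

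Apply the lower bound with $C_0$ small and the upper bounds with $C_0$ large, for both values of $i$. Let $G$ consist of the points of $B$ within $c_1/R$ of a nonexceptional point of $B$, where $c_1$ is small. Then (4) gives (G2) and (G3). Equation (6) gives (G1), because the kernel of $A_w$ modulo $2$ is spanned by $e_1$ when $i=0$ and by $e_2$ when $i=1$.

Each point of $B\setminus G$ has exceptional area $\gg R^{-2}$ within distance $c_1/R$. Thus $B\setminus G$ meets $O(\rho^\tau R^2)$ grid squares. On each of them, $\#W^*(v_C)\ll NF^*$, with $F^*$ summed over both values of $i$. Cauchy–Schwarz bounds the sum in (G4) by $O(NR^2\rho^{\tau/2})$, as required.

Finally, suppose $v=hMgv_0$, where the coordinates of $v_0$ have positive product. The coordinate ratio of $v$ lies in $I(h)$, which leaves $O(1)$ choices for $h$. The ratio of $M^{-1}h^{-1}v$ lies in the cylinder of $g$ with its last letter removed, which leaves $O(1)$ choices for $g$. The words $g,h$ determine the label up to $O(1)$ choices. This proves (G5). ∎

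## 6. A killed random walk

### Definition of the walk

The maps $T_w$ have integer coefficients, so orbits near rational points of small denominator do not spread out. We first keep the walk away from such points.

For $b\in\mathbb Q^2$, let $\operatorname{ord}b$ be its order modulo $\mathbb Z^2$. Put $H=R^{\log R}$ and
$$\Omega=\{z:|z-b|>(R\operatorname{ord}b)^{-4}\text{ whenever }\operatorname{ord}b\le H\},\qquad S=G\cap\Omega.$$
The set $\Omega$ is open. Its complement in $B^+$ is covered by squares whose sides have sum $O(R^{-4})$.

**Lemma 8.** *For $z\in S$, there are $\gg N$ labels with $T_wz\in B\cap\Omega$.*

*Proof.* Suppose a rational point $b'$ witnesses that $T_wz\notin\Omega$. The order $n$ of $b=T_w^{-1}b'$ is $\operatorname{ord}b'$ or $2\operatorname{ord}b'$, and $|z-b|\ll R^{-3}n^{-4}$. Distinct rational points of orders $n,n'$ are at least $1/(nn')$ apart. Hence, given $z$, there are $O(\log H)$ possibilities for $b$, and at most one has $H<n\le2H$.

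If $n\le H$, then $z\in\Omega$ implies $|A_w(z-b)|<16|z-b|$. By (4), this confines $\sigma_w$ to an interval of length $O(1/R)$. By (G2), all such $b$ together exclude $O(NR^{-\tau}\log H)=o(N)$ labels of $W(z)$.

If $n>H$, then $n=2\operatorname{ord}b'$. So $e=nb$ is nonzero modulo $2$, and $A_we\equiv0$. By (G1), $\gg N$ labels with $T_wz\in B$ avoid this. ∎

From $z\in S$, choose one of the labels in Lemma 8 uniformly, and move to $T_wz$. Kill the walk if $T_wz\notin G$. Each label has probability $O(1/N)$. Let $P^n(z,E)$ be the probability of being alive and in $E$ after $n$ steps.

**Proposition 9.** *There is an integer $K$, independent of $Y$, such that the walk is killed at step $K+1$ with probability $o(1)$, uniformly in its starting point.*

### Proof of Proposition 9

All sets below depend on $Y$. Call $E$ *negligible* if $\sup_{z\in S}P^n(z,E)\to0$ for some fixed $n$. The same then holds for every larger $n$, so finite unions of negligible sets are negligible.

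Put $\eta=1/\log R$ and $E^-=\{z\in S:P(z,E)>\eta\}$. If $E^-$ is negligible, then so is $E$.

If $S$ is negligible, the proposition is immediate, so assume it is not. For $a\ge1$, define
$$f(a)=\sup\{t:\text{every set covered by }O(R^t)\text{ squares of side }R^{-a}\text{ is negligible}\}.$$
Then $0\le f(a)\le2a$. We will show that $f(2)=4$. When testing negligibility, we may assume that $E\subset S$ and that the covering squares are grid squares meeting $E$.

**Step 1: $\liminf_{a\to\infty}f(a)/a>0$.**

Fix $k\ge2$, $n=2k+1$ and $a\ge10n$. Fix $z\in S$ and a square of side $R^{-a}$. Consider the paths of length $n$ from $z$ that end in this square, and their linear parts $A=A_{w_n}\cdots A_{w_1}$.

Each row $l$ of a difference $A-A'$ is an integer vector of size $O(R^n)$, with $\operatorname{dist}(\langle l,z\rangle,\mathbb Z)\le R^{-a}$. Two independent such rows would put $z$ within $O(R^{n-a})$ of a rational point of order $O(R^{2n})$. Since $a>9n+4$, this contradicts $z\in\Omega$. Hence there are nonzero vectors $v,v'$ such that $Av=v'$ for all these paths.

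Put $v_j=A_{w_j}\cdots A_{w_1}v$. Call a vector positive or negative according to the sign of the product of its coordinates. Each $A_w$ sends every nonzero vector that is not negative to a positive vector.

If $v_k$ is negative, then so are $v_1,\dots,v_k$. By (4), negativity of $v_j$ confines $\sigma_{w_j}$ to an interval of length $O(R^{-2})$ determined by $v_{j-1}$. By (G2), this case has probability $O(R^{-\tau k})$.

Otherwise $v_{k+1},\dots,v_n$ are positive. By (G5), $v'$ determines the last $k$ labels up to $O(1)$ choices. This case has probability $O(N^{-k})$.

The square is therefore reached with probability $O(R^{-\tau k})$. Thus $f(a)\ge\tau k$, which proves Step 1.

**Step 2: two covering estimates.**

Let $a\ge2$, and let $E$ be covered by $O(R^t)$ squares of side $R^{-a}$. Consider the grid squares $C$ of side $R^{1-a}$ that meet $S$. Let $m(C,w)$ be the number of covering squares meeting $T_w(C\cap B)\cap B$, and put
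$$m(C)=N^{-1}\sum_wm(C,w).$$
By (G3), each covering square involves $O(N)$ labels. Each of its preimages meets $O(1)$ squares $C$. Hence
$$\sum_Cm(C)\ll R^t.\tag{8}$$

Fix $C$ and $v\in C\cap S$. Only labels in $W(v)$ contribute to $m(C)$, and $\#W(v)\asymp N$. Rescale $C$ to the unit square, and let $Z$ be the image of $E^-\cap C$. Put $\zeta=R^{-2}$ and $\pi_w(x,u)=u+\sigma_wx$.

By (4), there are sets $J_w\subset\mathbb R$, each a union of $O(m(C,w))$ intervals of length $\zeta$, such that
$$\text{each }z\in Z\text{ satisfies }\pi_wz\in J_w\text{ for }\gg\eta N\text{ labels }w\in W(v).\tag{9}$$

By (G2), there are $\gg\eta^2N^2$ pairs of these labels with $|\sigma_w-\sigma_{w'}|\ge\eta^{2/\tau}$. For each such pair, $\pi_w^{-1}J_w\cap\pi_{w'}^{-1}J_{w'}$ meets $O(\eta^{-2/\tau}m(C,w)m(C,w'))$ grid squares of side $\zeta$. Double counting gives the first estimate:
$$|Z|_\zeta\le R^{o(1)}m(C)^2.\tag{10}$$

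The second estimate is as follows. For each $\alpha\in(0,2)$ there is $\epsilon>0$, independent of $a$, such that $Z$ has a cover by squares of sides $\ell_j\in[\zeta,1]$ with
$$\sum_j\ell_j^\alpha\le m(C)R^{-\alpha-\epsilon+o(1)}.\tag{11}$$

To prove it, take $\epsilon=\epsilon_0/2$, where $\epsilon_0$ is given by the projection theorem with parameters $\alpha$ and $\min(\alpha,\tau/2)$. If $m(C)\ge R^{\alpha+\epsilon}$, use the unit square. If $m(C)\le R^{\alpha-\epsilon}$, use (10). In the remaining case it suffices to find a cover with $\sum\ell_j^\alpha\le R^{-2\epsilon}=\zeta^\epsilon$.

We use the usual discrete Frostman construction. Take nested grids of sides $\zeta,2\zeta,4\zeta,\dots$, ending with one square containing $Z$. Choose $A\subset Z$ maximal subject to having at most $\lceil(\ell/\zeta)^\alpha\rceil$ points in each grid square of side $\ell$. The maximal squares in which equality holds are disjoint and cover $Z$. They satisfy $\sum\ell_j^\alpha\le\zeta^\alpha\#A$. So we are done unless $\#A>\zeta^{-\alpha+\epsilon}$.

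In that case, $A$ satisfies the hypotheses of the projection theorem. So does the distribution of the directions of $\pi_w$ for $w$ uniform in $W(v)$, by (G2).

By (9), for a proportion $\gg\eta$ of these labels, the set $A'=A\cap\pi_w^{-1}J_w$ has $\gg\eta\#A$ points. By Markov's inequality, all but a proportion $O(\eta^2)$ of the labels satisfy $m(C,w)\le\eta^{-2}m(C)$. For a proportion $\gg\eta$, both statements hold, and then
$$|\pi_wA'|_\zeta\ll\eta^{-2}\zeta^{-\alpha/2-\epsilon/2}.$$
This contradicts the projection theorem, and proves (11).

**Step 3: the deficiency $\Theta(a)=2a-f(a)$ satisfies $\Theta(2)\le\Theta(1)$.**

In Step 2, suppose $2t<t_1+t_2$, with $t_1<f(a-1)$ and $t_2<f(a+1)$. By (8), there are $O(R^{t_1})$ squares $C$ with $m(C)>R^{t-t_1}$. By (8) and (10), the rest of $E^-$ is covered by $O(R^{t_2})$ squares of side $R^{-a-1}$. So $E$ is negligible. This proves
$$2f(a)\ge f(a-1)+f(a+1)\qquad(a\ge2).\tag{12}$$

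Let $\alpha=\liminf f(a)/a$, which is positive by Step 1. Suppose $\alpha<2$. By (8) and (11), $E^-$ has a cover by squares of sides $\ell_j\in[R^{-a-1},R^{1-a}]$ with
$$\sum\ell_j^\alpha\le R^{t-\alpha a-\epsilon+o(1)}.$$
Round the sides up to numbers $R^{-b}$, with $b$ in a fixed subdivision of $[a-1,a+1]$ of mesh at most $\epsilon/4$. There are then $O(R^{t+\alpha(b-a)-\epsilon/2})$ squares of side $R^{-b}$. Consequently $f_0(a)=f(a)-\alpha a$ satisfies
$$f_0(a)\ge\inf_{|b-a|\le1}f_0(b)+\epsilon/2.$$
Iterate this $\lfloor a/2\rfloor$ times. Since $f_0(b)\ge-o(b)$, we get $f_0(a)\ge\epsilon a/4-o(a)$ as $a\to\infty$. This contradicts the definition of $\alpha$.

Thus $\alpha=2$, that is, $\Theta(a)=o(a)$. By (12), $\Theta$ is convex on the positive integers. It is therefore nonincreasing there.

**Step 4: $f(2)=4$.**

For any $E\subset B$ covered by grid squares of side $1/R$, let $Re_w$ be the number of these squares meeting $T_wB\cap B$. By (4), $e_w\ll1$. Let $V_w$ be the closed $R^{-2}$-neighbourhood of $B\cap T_w^{-1}E$, and put
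$$\Phi=N^{-1}\sum_w1_{V_w}.$$
The set $V_w$ lies within $O(1/R)$ of the line $u+\sigma_wx=\beta_w$. It is covered by strips parallel to that line, of total width $O(e_w/R)$. Moreover, if a step from $z$ lands in $E$ with probability greater than $\eta$, then $\Phi\gg\eta$ throughout the grid square of side $R^{-2}$ containing $z$.

Suppose $\Theta(1)>0$. Choose $t$ with
$$\Theta(1)/(1+2\tau)<t<\Theta(1),$$
and let $E\subset S$ be covered by $O(R^{2-t})$ squares of side $1/R$. By (G3), the average of $e_w$ over $W$ is $O(R^{-t})$.

For two labels, put $\vartheta=|\sigma_w-\sigma_{w'}|+|\beta_w-\beta_{w'}|+1/R$. If $V_w$ meets $V_{w'}$, then $\vartheta\ll|\sigma_w-\sigma_{w'}|+1/R$. So for a large constant $C_2$,
$$\operatorname{area}(V_w\cap V_{w'})\ll\begin{cases}e_we_{w'}R^{-2}/\vartheta&\text{if }\vartheta\ge C_2/R,\\ e_wR^{-2}/\vartheta&\text{in all cases.}\end{cases}$$
Use the first bound when $\vartheta\ge C_2R^{-t/2}$. For the other pairs, use the second bound and sum dyadically with Lemma 6(a). Since $NR=\#W$, we get
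$$\int\Phi^2\ll R^{-3t/2}+R^{-t-2\tau t}\ll R^{-(1+2\tau)t}.$$

Hence $E^-$ is covered by $O(\eta^{-2}R^{4-(1+2\tau)t})$ squares of side $R^{-2}$. By Step 3, $(1+2\tau)t>\Theta(2)$, so $E^-$ and $E$ are negligible. This gives $\Theta(1)\le t$, a contradiction. Therefore $\Theta(1)=\Theta(2)=0$.

**Step 5: conclusion.**

Apply the construction of Step 4 to $E=B\setminus G$. By (G4), the average of $e_w$ is $O(R^{-\kappa})$, so $\int\Phi\ll R^{-\kappa}$. The points from which the next step is fatal with probability greater than $\eta$ are thus covered by $O(\eta^{-1}R^{4-\kappa})$ squares of side $R^{-2}$. Since $f(2)=4$, they form a negligible set. This proves Proposition 9. ∎

### Segments of bounded orbits

**Proposition 10.** *Let $\ell$ be a line of positive slope, depending on $Y$, at distance $O(1)$ from the origin. For large $Y$, there is a nondegenerate segment of $\ell$ each of whose points $v$ admits labels $w_1,w_2,\dots$ such that $T_{w_n}\cdots T_{w_1}v$ is bounded.*

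*Proof.* Let $\Sigma_n$ be the probability of surviving $n$ steps from $z\in S$. Proposition 9 and the Markov property give
$$\Sigma_n-\Sigma_{n+1}\le2^{-K-1}\Sigma_{n-K}\qquad(n\ge K)$$
for large $Y$. If $\Sigma_K\ge1/2$, induction gives $\Sigma_{n+1}\ge\Sigma_n/2$ for all $n$, as in the proof of the Lovász local lemma. By König's lemma, $z$ then has an infinite orbit in $B$. It remains to reach a segment of such points from $\ell$.

Put $Z_0=(B\setminus G)\cup\partial B$. For fixed $j\ge1$, let $Z_j\subset S$ be the set of points from which the walk is killed at step $j$ with probability greater than $\eta$. We claim that the $R^{-j-2}$-neighbourhood of $Z_j$ has area $o(1)$. For $j=0$, this follows from (G4).

For $j\ge1$, each point of that neighbourhood starts $\gg\eta N^j$ orbits of length $j$ whose last point is within $1/R$ of $B\setminus G$ and whose earlier points are within $1/R$ of $G$. Integrate the number of such orbits over the starting point, and change variables to the endpoint. Counting backwards with (G4) and (G3) bounds the integral by $O(N^jR^{-\kappa})$. This proves the claim.

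Let $U$ be $B$ with the $R^{-K-2}$-neighbourhood of $Z_0\cup\dots\cup Z_K$ removed. Then $B\setminus U$ has area $o(1)$. Start the walk from normalized area on $S$, and run it for $n=K+3$ steps. By the claim, it survives with probability $1-o(1)$. Its density at time $n$ is $O(1)$ by (G3), so it ends in $U$ with probability $1-o(1)$.

That density is also $\ll N^{-n}\sum_T1_{TB}$, where $T$ runs over the $(NR)^n$ compositions of $n$ maps $T_w$. Hence some $T$ satisfies
$$\operatorname{area}(TB\cap U)\gg R^{-n}.$$
This map multiplies areas by $2^n$ and stretches $\ell$ by $\asymp R^n$. So $TB$ lies within $O(R^{-n})$ of the line $T\ell$. It follows that the points of $T\ell$ within $O(R^{-n})$ of $U$ form a set of length $\gg1$.

One of these points lies in $\Omega$, because $T\ell\cap B^+\setminus\Omega$ has length $O(R^{-4})$. Since $\Omega$ is open and $n>K+2$, a segment of $T\ell$ around this point lies in $S\setminus(Z_1\cup\dots\cup Z_K)$. On that segment, $\Sigma_K\ge1-K\eta\ge1/2$. Its preimage under $T$ is the required segment. ∎

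## 7. Proof of Theorem 1

Fix $n$, and write $(\varphi_{\mathbf1}\varphi_{\mathbf2})^n(\mathbf o)=(r_n,0)$. The numbers $r_n$ increase strictly to $2y_*$. Therefore
$$y^{(n)}:=\frac{1+r_n}{4+r_n}$$
increases strictly to $y_*$. It suffices to find, for large $Y$, an interval of numbers $y=y^{(n)}+o(1)$ with $\Delta(y)\in\mathcal D_2$.

Begin the sequence $\mu_1,\mu_2,\dots$ with
$$\mathbf1,\ D,\ (\mathbf1,\mathbf2)^n,\ \mathbf1^m,\qquad\text{where }\gamma^m\ge Q.$$
The corresponding dual maps send the line $\{(1,-y):y\in\mathbb R\}$ to a line of positive slope at distance $O(1/Q)$ from the origin. Dilate it by $Q$ and apply Proposition 10.

For every $y$ in a nondegenerate interval, we can thus continue the sequence by strings of moves corresponding to labels, so that the dual orbit of $(1,-y)$ is bounded at the ends of these strings. Let $\mathcal N$ be the set of those ends.

We now check the levels in Lemma 4, where the moves are read in reverse order. In that order, each label contributes the following, successively:

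1. moves $\mathbf1,\mathbf2$, ending with $(\mathbf2,\mathbf1)^{J'}$;
2. the move $D$;
3. moves $\mathbf1,\mathbf2$, beginning with $\mathbf1^J$.

Here $J,J'\to\infty$ with $Y$. Put $\varepsilon'=(y_*-y^{(n)})/2$. The rectangle
$$\mathcal K=[y_*,2y_*]\times[0,\varepsilon']$$
contains $\mathbf o$ and is invariant under $\varphi_{\mathbf1}$ and $\varphi_{\mathbf2}$. Its states have level at least $y_*-\varepsilon'$.

Suppose a label's string starts in $\mathcal K$. The state before $D$ is $(2y_*,0)+o(1)$, so the state after $D$ is $(2y_*,y_*)+o(1)$. The point $(2y_*,y_*)$ has level $y_*$, and all its iterates under $\varphi_{\mathbf1}$ have level at least
$$\frac{1-y_*}{1+2y_*}=y_*.$$
Hence the levels during $D,\mathbf1^J$ are at least $y_*-o(1)$. Afterwards the state is $\mathbf o+o(1)$ and is again in $\mathcal K$.

After all the labels, the moves $\mathbf1^m,(\mathbf2,\mathbf1)^n$ keep the state in $\mathcal K$ and bring it to $(r_n,0)+o(1)$. The move $\mu_2=D$ gives level $1/(2+r_n)+o(1)>y_*$. The move $\mu_1=\mathbf1$ gives level $y^{(n)}+o(1)$, with $c<1/4$. Further $\mathbf1$'s give levels at least $3/8>y_*$.

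These estimates are uniform over $\mathcal N$. Lemma 4(a) gives $y=y^{(n)}+o(1)$. For large $Y$, all the other levels are at least $y_*-\varepsilon'>y$. Lemma 4(b) gives $\Delta(y)\in\mathcal D_2$.

The last assertion of the theorem follows because $\mathcal D\cap[1,\sqrt3]$ is nowhere dense by [F1, C]. ∎

## 8. Proof of Theorem 3

Let $\varepsilon$ be small, and let $\Delta(y)\in\mathcal D\cap(\sqrt3,\sqrt3+\varepsilon]$. Represent this value by a reduced function $\psi$, as in §2. Since $1<\Delta(y)<2$, the sequence $(t_k)$ is infinite and $\psi(t_k)$ is eventually an integer. We consider only large $k$, for which
$$y_k\ge y_*-O(\varepsilon)\ge0.36.$$

**Only the moves $\mathbf1,\mathbf2,D$ occur.** By [F1, Lemma 9.1], $n_{t_k-1}<a_k$. Since $\psi$ is reduced, $m_{k+1}<a_k$ and $a_{k+1}>s_ka_k$. Thus $y_{k+1}<1/s_k$, so $s_k\le2$. In block $k$ we then have $n_i<3a_k$, and hence $n_i<\frac34n_{i+1}$.

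Suppose $\psi(t_{k+2})<t_k$. Then $m_{k+1}$ and $m_{k+2}$ are distinct terms $n_i$ with $i<t_k$. Both are less than $a_k$, and one is less than $\frac34a_k$. On the other hand,
$$3.78\,m_{k+2}\ge n_{t_{k+2}}\ge2n_{t_{k+1}}-m_{k+1}\ge4.72\,a_k-m_{k+1}.$$
This is impossible, since $3.78+0.75<4.72$. So every late block carries $\mathbf1$, $\mathbf2$ or $D$. The inequalities above also give $0\le c_k\le r_k\le1$.

The move $D$ occurs infinitely often. Otherwise $c_k\to0$ and $r_k$ approaches $E_2$, which would give $y\ge y_*$.

**The state at a move $D$.** Let $(r,c)=(2y_*+h,c)$ be the state before a late $D$. The next level is $(1-c)/(2+r)$, and the one after it is at most $(1+r-c)/(4+r)$. Both are at least $y_*-O(\varepsilon)$, so
$$c+y_*h\le O(\varepsilon),\qquad c-(1-y_*)h\le O(\varepsilon).$$
Since $c\ge0$, it follows that
$$(r,c)=(2y_*,0)+O(\varepsilon).\tag{13}$$
The state after $D$ is therefore $(2y_*,y_*)+O(\varepsilon)$.

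At any late time, let $p$ be the possibly empty word of moves since the last $D$, with the most recent first. The composition of these moves has Lipschitz constant $O(1/q(p))$. The current state is thus
$$(r_p,c_p)+O(\varepsilon/q(p)),\qquad r_p\in E_2\cap I(p),\qquad c_p\asymp1/q(p),\tag{14}$$
where $(r_p,c_p)$ is the image of $(2y_*,y_*)$ under these moves.

**Covering the levels.** The number $y$ is a limit of late levels $y_k\le y_*$. We cover these levels by a closed set independent of $\psi$.

First suppose $q(p)\ge\varepsilon^{-1/20}$. Since $y_k\le y_*\le r_p$, equation (14) gives $r_p=y_*+O(1/q(p))$. By (3), there are $O(X^d)$ such words with $q(p)\asymp X$. Each gives a closed interval of possible levels, of length $O(\varepsilon/X)$. Summing over dyadic $X$, the total length is
$$O\big(\varepsilon^{1+(1-d)/20}\big)=O(\varepsilon^{1.02}).$$
These intervals accumulate only at $y_*$.

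There remain $O(\varepsilon^{-d/10})$ words $p$. For each of them, $y_k$ is an $O(1)$-Lipschitz function of the state before the last $D$. That state satisfies (13), and also (14) for some word $p'$. Hence $q(p')\gg1/\varepsilon$ and $r_{p'}=2y_*+O(\varepsilon)$.

- If $q(p')\ge\varepsilon^{-5/4}$, the state is within $O(\varepsilon^{5/4})$ of $(r_{p'},0)$. By (3), all such states lie in $O(\varepsilon^{-d/4})$ balls of radius $O(\varepsilon^{5/4})$.
- Otherwise, (3) leaves $O(\varepsilon^{-3d/2})$ words $p'$. Each gives a ball of radius $O(\varepsilon^2)$.

The remaining levels therefore lie in finitely many closed intervals, of total length
$$\ll\varepsilon^{-d/10}\big(\varepsilon^{(5-d)/4}+\varepsilon^{2-3d/2}\big)\ll\varepsilon^{1.06}.$$
The union of all our intervals with $\{y_*\}$ is closed and has measure $O(\varepsilon^{1.02})$. It contains every $y$ under consideration. Applying $\Delta$ proves the theorem. ∎
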